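# The Neutrino Mass Hierarchy from Arrays of Identical Detectors with an Unknown Energy Response and an Unknown Flux

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a reactor experiment can determine the neutrino mass hierarchy without a model of its energy response or of its flux, if the exposure of identical detectors is spread over many baselines. First, each hierarchy implies linear inequalities among the event rates which hold for every reactor spectrum and every response matrix. Normal hierarchy data violate the inequalities of the inverted hierarchy, with an estimated $\Delta\chi^2\approx12$ after 240 kton years at a 36 GW source. Second, when the resolution is known, we derive a lower bound on $\Delta\chi^2$ with the energy scale free within 10% and the normalization entirely free, independently in every bin. For a near and a far array the bound is 20.5 after 120 kton years, the level of a single perfectly calibrated detector. Two detectors were previously found to give 18 at this exposure, with a known flux and specific response models.

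## 1 Introduction

The use of reactor antineutrinos to determine the mass hierarchy goes back to Petcov and Piai [1]. JUNO is now carrying out this program. It has constrained its nonlinearity to 0.6% and measured both mass splittings to about 1%. Together with accelerator data it favors the normal hierarchy by at least $2.1\sigma$ [2]. The hierarchy signal is a shift of about 1% in the oscillation peaks, so the spectral method relies on models of the detector and of the reactor.

### 1.1 The Unknown Energy Response

Qian et al. [3] showed that a small nonlinearity can imitate the wrong hierarchy. Ciuffoli et al. [4] found that a second identical detector repairs the damage. At 36 GW and 120 kton years, their most harmful model lowers $\Delta\chi^2$ from 18 to 12, and dividing the mass between 30 km and 55 km restores 18. They tested three response functions, fit them with a quadratic and took the flux to be known.

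Ref. [5] compared individual peaks at two detectors, a test that is insensitive to a monotonic response, but did not bound its sensitivity. Ref. [6] used the ratio of two spectra. Wang et al. [7] optimized the near detector without fitting the response. Capozzi, Lisi and Marrone [8] allowed fifth-degree polynomials, inside error bands, in both the response and the flux. With their default bands a single detector stays below $3\sigma$ after ten years. Forero, Hawkins and Huber [9] freed the flux bin by bin, using a near detector and a constrained quadratic response. Ref. [10] is a recent study of the role of the response. We know of no earlier sensitivity that holds uniformly over responses and fluxes.

### 1.2 Many Baselines

If both functions are free, each bin has at least two unknowns, its normalization and its true energy. Two detectors supply two counts. Thus any bin whose far to near ratio can be reached by shifting its energy is fit exactly by the wrong hierarchy.

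We instead treat each bin as a source of unknown energy and follow its oscillation in the baseline. This could be done with many modules or with one movable detector [11]. Movable reactors have also been proposed [12].

Several ingredients are borrowed. Minakata et al. [13] proposed near and far groups of detector positions for a monochromatic Mössbauer source. Learned et al. [14] read the hierarchy from an unequal doublet in a Fourier transform. Removing one line of a doublet by repeated subtraction is Rachinger's correction in X-ray diffraction [15]. What is new here is the positivity test and the lower bound that is uniform over the response.

Sec. 2 fixes our assumptions, Sec. 3 derives the general results and Sec. 4 evaluates them. No simulation is used. The numbers that we obtain are hand evaluations of the displayed formulas.

## 2 Methods

We adopt the setting of the general study in Ref. [4]: a 36 GW point source, vacuum oscillations, no backgrounds and

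$$\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2,\quad |\Delta m^2_{32}|=2.41\times10^{-3}\,{\rm eV}^2,\quad \sin^22\theta_{12}=0.857,\quad \sin^22\theta_{13}=0.089 .$$

The true hierarchy is normal, which was the less favorable case there. Energies are in MeV and lengths in km.

Write $s^2=\sin^2\theta_{12}=0.3109$, $c^2=1-s^2$ and $t=s^2/c^2$. With $\Delta m^2_{ee}=c^2|\Delta m^2_{31}|+s^2|\Delta m^2_{32}|$ [16], define

$$k=\frac{\Delta m^2_{ee}}{2E}=\frac{6.238}{E},\qquad q=\frac{\Delta m^2_{21}}{2E}=\epsilon k,\qquad \epsilon=0.03047 .$$

The survival probability is

$$P_{ee}=1-A-A_\odot+A_\odot\cos qL+A\left(c^2\cos\omega_1L+s^2\cos\omega_2L\right),\tag{1}$$

where $A=0.0445$ and $A_\odot=0.4092$. The atmospheric doublet lies at $\omega_1=k\pm s^2q$ and $\omega_2=k\mp c^2q$, with upper signs for the normal hierarchy.

Let $m(L)\,dL$ be the fraction of the exposure at baseline $L$. The density of counts in one bin of observed energy is $N\,m(L)P(L)/L^2$. Here $P$ is the average of $P_{ee}$ over the bin's *line shape*, the distribution of true energies of its unoscillated events. The detectors are identical in the sense that $N$ and the line shape do not depend on $L$.

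For the data we take each line shape to be Gaussian in $1/E$, with fractional width $\sigma=0.03\sqrt{E-0.8}/E$. A bin of width $\Delta E$ has $N=F\Delta E$. At 120 kton years

$$F(E)=4.69\times10^8\,E_ep_e\,e^{-0.18E-0.093E^2},\qquad E_e=E-1.293,\tag{2}$$

where $p_e$ is the positron momentum. The exponent is a fuel average of the fits in Ref. [17]. The normalization is that of Ref. [4], 50,000 events at 58 km per 17.4 GW. It follows from $\int E_ep_e\,e^{-0.18E-0.093E^2}P_{ee}\,dE=0.742$ at that baseline.

Primes denote the inverted hierarchy fit, whose normalization in a bin is $gN$. The Asimov $\Delta\chi^2$ is the minimum over fits of the sum over bins of

$$\chi_b^2=N\int\frac{m\,(P-gP')^2}{L^2P}\,dL .$$

The mixing angles are fixed, as in Ref. [4]. The fit may choose $\Delta m^2_{ee}$, and it may choose the ratio $\epsilon'$ within 2% of $\epsilon$. We consider two classes of fits.

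* **Class I, arbitrary response.** In each bin $g$ and the entire line shape are arbitrary. This covers nonlinearity, nonuniformity, leakage, unknown resolution and any fine structure in the flux.
* **Class II, arbitrary nonlinearity.** The line shape remains Gaussian of fractional width $\sigma$, but $k'=(1+\xi)k$ with $|\xi|\le0.1$. Both $\xi$ and $g$ are chosen independently in each bin, with no penalty and no smoothness condition.

Our main tool is the Cauchy–Schwarz inequality. For any real filter $f(L)$,

$$\Big(\int f\,(P-gP')\,dL\Big)^2\le V\chi_b^2,\qquad V=\int\frac{f^2PL^2}{Nm}\,dL .\tag{3}$$

Note that $V$ is the Poisson variance of the measured value of $\int fP\,dL$.

## 3 General Study of the Unknown Response

### 3.1 An Inequality for Every Response

Consider a hypothesis with $\lambda=|\Delta m^2_{32}/\Delta m^2_{31}|$, so that $\omega_2=\lambda\omega_1$ at every energy. The hierarchy is inverted if $\lambda>1$. Let $b(L)$ be any rapidly decaying function whose cosine transform $B(\omega)=\int_0^\infty b\cos\omega L\,dL$ is nonnegative and vanishes for $\omega<0.2$. Define

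$$f(L)=\sum_{n=0}^{8}(-t)^n\lambda^{-n}\,b(L/\lambda^n).\tag{4}$$

**If the hypothesis is true, then in every bin, for every flux and every response,**

$$Y=\int_0^\infty f(L)P(L)\,dL\ \ge\ 0 .\tag{5}$$

To prove this, note that the cosine transform of $f$ is $T(\omega)=\sum_{n=0}^8(-t)^nB(\lambda^n\omega)$. Above the inverse $\beta$ decay threshold all of the numbers $\lambda^nq$ are below 0.2. Hence $T(0)=T(q)=0$, and only the doublet in Eq. (1) contributes. Its contribution telescopes:

$$c^2T(\omega_1)+s^2T(\lambda\omega_1)=c^2\left[T(\omega_1)+tT(\lambda\omega_1)\right]=c^2\left[B(\omega_1)+t^9B(\lambda^9\omega_1)\right]\ge0 .$$

This holds at each true energy, so it survives averaging over any line shape. That proves (5).

The inequality involves neither $\theta_{13}$ nor the overall scale of the splittings. A background that is equal per unit mass at all baselines adds a multiple of $L^2$ to $P$. It leaves $Y$ unchanged because $T''(0)=0$.

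Now apply the filter for an inverted hypothesis to normal hierarchy data in which $\omega_2=\omega_1/\lambda$. Collecting terms in $T(\omega_1)+tT(\omega_1/\lambda)$ gives

$$Y=Ac^2\,\Sigma,\qquad \Sigma=\sum_{n=-1}^{8}p_n\langle B(\lambda^n\omega_1)\rangle,\tag{6}$$

with $p_{-1}=t$, $p_n=(1-t^2)(-t)^n$ for $0\le n\le7$, and $p_8=t^8$. Brackets denote the average over the line shape.

The coefficient $p_1=-0.359$ is negative, so a bump $B$ near $\lambda\omega_1$ can make $Y$ negative. Physically, an inverted hierarchy requires a weak line just above every strong line, and in the data that line is missing. Whenever $Y<0$, Eqs. (3) and (5) show that every class I fit with this $\lambda$ has

$$\chi_b^2\ge Y^2/V.\tag{7}$$

### 3.2 The Role of the Resolution

A narrow line shape improves the statistics, but in principle it is not required. Let the true and fitted line shapes be any measures $\mu$ and $\mu'$ on 1.8–12 MeV. Put $\mathcal M(z)=\int E^{-z}d\mu$, and define $\mathcal M'$ likewise. Allow the fit any $t'<1$ and $\lambda'>1$, with its solar and atmospheric frequencies in separate bands as in the data.

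**An inverted hierarchy fit can be exact on an interval of baselines only if**

$$\mathcal M(z_j)=0\quad\text{for every integer }j,\qquad z_j=\frac{(2j+1)i\pi-\ln t'}{\ln\lambda'} .$$

Indeed, $P$ and $P'$ are analytic in $L$, so an exact fit holds for all $L$ and the two distributions of frequencies agree. Integrating $\omega^z$ over the atmospheric band gives

$$(1+t\lambda^z)\,\mathcal M(z)=C(z)\,(1+t'\lambda'^z)\,\mathcal M'(z),$$

where $\lambda<1$ is the true ratio and $C$ is entire. The right side vanishes at $z_j$. Since ${\rm Re}\,z_j>0$, we have $|t\lambda^{z_j}|<1$, and the claim follows. Thus even a detector that only counts events can be deceived only by an exceptional spectrum.

### 3.3 A Near and a Far Array

When the resolution is known a much stronger bound is available. Let $G_w$ be the normalized Gaussian of width $w$. We place a third of the exposure in a near array and the rest in a far array:

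$$m_1=\frac23\,\frac{L^2G_{w_1}(L)}{w_1^2}\quad(L>0),\qquad m_2=\frac23\,\frac{L^2G_{w_2}(L-L_2)}{L_2^2+w_2^2},$$

with $w_1=5$, $w_2=3.5$ and $L_2=55$. The arrays are separate data sets, so their contributions to $\chi_b^2$ add. We use the bins with $2.5\le E\le5$ and the two observables

$$y_1=-\frac4A\int_0^\infty\frac{L}{w_1^2}\,G_{w_1}(L)\sin(kL)\,P\,dL,\qquad y_2=-\frac2A\int G_{w_2}(L-L_2)\sin(kL)\,P\,dL .$$

The fitted values $y_i'(\xi)$ are defined with the same $k$ and with $P'$ in place of $P$. Roughly, $y_1$ measures the true energy of the bin and $y_2$ measures the phase at the far site.

The Gaussian integrals give

$$y_1=\langle\psi(\omega-k)\rangle,\qquad \psi(X)=Xe^{-w_1^2X^2/2},$$

where the brackets now also average over the doublet, with weights $c^2$ and $s^2$. They also give

$$y_2={\rm Im}\left[c^2\Psi(\omega_1)+s^2\Psi(\omega_2)\right],\tag{8}$$

$$\Psi(\omega)=\sqrt\gamma\,\exp\Big\{\gamma\Big[i(\omega-k)L_2-\tfrac12\sigma^2\omega^2L_2^2-\tfrac12w_2^2(\omega-k)^2\Big]\Big\},\qquad \gamma=\frac1{1+\sigma^2\omega^2w_2^2}.$$

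These expressions omit terms of frequency $\omega+k$, which are negligible. They also omit the constant and solar terms of Eq. (1), which we bound. In $y_1$ these contribute less than $10^{-6}$. In $y_2-gy_2'$, for $|\xi|\le0.01$ and $g\le1.012$, they contribute less than $\ell=90\,e^{-0.468k^2w_2^2}$.

In the variances (3), $\sin^2kL$ averages to $1/2$ and the atmospheric term averages to zero, with relative errors below $10^{-4}$. Therefore

$$V_1\le\frac{6(1-A)}{A^2N},\qquad V_2=\frac{3(L_2^2+w_2^2)\,S}{A^2N},\qquad S=1-A-A_\odot+A_\odot e^{-q^2(w_2^2+\sigma^2L_2^2)/2}\cos qL_2 .$$

Next define, with $y_2$ and $y_2'$ given by Eq. (8),

$$\Gamma=y_2+0.988\min_{\epsilon'}\left[-y_2'(0)\right]-\ell,\qquad \Lambda=\max_{\epsilon',\,|\xi|\le0.01}\left|c^2\,\partial_\xi\Psi(\omega_1')+s^2\,\partial_\xi\Psi(\omega_2')\right| ,$$

$$\kappa=k\,(1-0.0215k^2),\qquad \delta=10^{-4}k^3 .$$

Here $\omega_1'=(1+\xi)k(1-s^2\epsilon')$ and $\omega_2'=(1+\xi)k(1+c^2\epsilon')$. Let $R$ be any number with $R\ge\Lambda/\kappa$.

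**Every class II fit satisfies $\chi_b^2\ge J(E)\,\Delta E$ in each of these bins, where**

$$J(E)=\frac{A^2F\,(\Gamma-R\delta)^2}{3(L_2^2+w_2^2)\,S+6(1-A)R^2}.\tag{9}$$

The proof uses the values in Table 2. They show that $y_2'(0)<0$, that $\Gamma>R\delta$, that $J<17$ everywhere and that $J<9$ above 4 MeV. Both sides of the bound scale with the exposure, so it suffices to treat 120 kton years. Suppose that some fit has $\chi_b^2<J\Delta E$.

*The normalization.* The near array contains $N_1=N\bar P/(3w_1^2)$ events, where $\bar P$ is the average of $P$ against $G_{w_1}$. Up to negligible terms,

$$\bar P=1-A-A_\odot\left(1-e^{-w_1^2q^2/2}\right)\ge0.926 .$$

Thus $N_1\ge2.7\times10^6\,\Delta E$. Since $0.882\le q'/q\le1.122$, we have $|\bar P'/\bar P-1|<0.0085$. Eq. (3) with $f\propto m_1/L^2$ gives $\chi_b^2\ge N_1(1-g\bar P'/\bar P)^2$. It follows that $|g-1|\le0.012$.

*The near array.* Write a fitted atmospheric frequency as $(1+\xi)k(1+x)$. Then $x$ is a mixture of two Gaussians and has mean zero. For $E\ge2.5$ its moments obey

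$$\langle x^2\rangle\le4.52\times10^{-4},\qquad|\langle x^3\rangle|\le2.8\times10^{-6},\qquad\langle|x|^5\rangle\le\sqrt{\langle x^4\rangle\langle x^6\rangle}\le2.7\times10^{-8}.$$

The same bounds hold for the data, with $\xi=0$. Using $|\psi(X)-X+w_1^2X^3/2|\le w_1^4|X|^5/8$ and $k\le2.5$, we find

$$|y_1|+g\,|y_1'(0)|\le\delta,$$

with enough slack to absorb the omitted terms. Using $d\psi/dX\ge1-\tfrac32w_1^2X^2$, we find

$$\partial_\xi y_1'\ge k\Big\{1-\tfrac32w_1^2k^2\left[\xi^2+(1+\xi)(1+3\xi)\langle x^2\rangle+(1+\xi)^2\langle x^3\rangle\right]\Big\}.$$

The right side is at least $\kappa$ for $|\xi|\le0.01$, and it is positive for $|\xi|\le0.02$. Hence

$$|y_1-gy_1'|\ge g\kappa|\xi|-\delta\qquad\text{for }|\xi|\le0.01 .\tag{10}$$

*Large shifts.* For $0.02\le|\xi|\le0.1$ we have $|\psi(k\xi)|\ge0.019k$. Since $|d^2\psi/dX^2|\le1.39w_1$, Taylor's theorem gives $|y_1'-\psi(k\xi)|\le0.005k$. So $|y_1'|\ge0.014k$ in this range. For $0.01\le|\xi|\le0.02$ we use the monotonicity just shown. In both cases

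$$|y_1-gy_1'|\ge0.00988\,\kappa-\delta .$$

By Eq. (3), $\chi_b^2/\Delta E$ then exceeds 25 below 4 MeV and 12 above 4 MeV. This is larger than $J$, so we must have $|\xi|\le0.01$.

*The far array.* For such shifts the definitions of $\Gamma$ and $\Lambda$ give

$$|y_2-gy_2'|\ge\Gamma-g\Lambda|\xi| .$$

Adding $R$ times Eq. (10) eliminates the unknown shift:

$$|y_2-gy_2'|+R\,|y_1-gy_1'|\ge\Gamma-R\delta .$$

By Eq. (3) and a second use of Cauchy–Schwarz, the square of the left side is at most $(V_2+R^2V_1)\chi_b^2$. Therefore $\chi_b^2\ge J\Delta E$. This contradicts our supposition and proves the bound.

## 4 Sensitivity at a 36 GW Source

### 4.1 Arbitrary Response

Take $m(L)=(L/W^2)\,e^{-L^2/2W^2}$ with $W=50$, and

$$b(L)=4G_W(L)\cos\omega_0L,\qquad \omega_0=\lambda^{5/4}\omega_1,$$

where $\omega_1$ is evaluated at the center of the true line shape. Then $B$ is a Gaussian of unit height and width $1/W$ centered on $\omega_0$, plus its mirror image. It is smaller than $e^{-900}$ for $\omega<0.2$. The averages in Eq. (6) are

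$$\langle B(\omega)\rangle=\sqrt{\gamma_W}\;e^{-\gamma_WW^2(\omega-\omega_0)^2/2},\qquad \gamma_W=\frac{1}{1+\sigma^2\omega^2W^2}.$$

At 3.5 MeV the terms $n=-1,\dots,3$ of Eq. (6) are $0.0001$, $0.0460$, $-0.1988$, $0.0419$ and $-0.0005$. Thus $\Sigma=-0.111$, and the inverted hierarchy inequality is violated.

We estimate the significance at leading order in $\epsilon$. Summing Eq. (4) as a geometric series, the envelope of $f$ is $4G_W/|1+te^{iqL}|$. The slowly varying part of $P$ is close to $(1-A)c^4|1+te^{iqL}|^2$. The solar oscillation therefore cancels from the variance, and $V=4c^4(1-A)W^2/(\pi N)$. Eq. (7) becomes

$$\Delta\chi^2\gtrsim\frac{\pi A^2}{4(1-A)W^2}\int F\,\Sigma^2\,dE,\qquad \Sigma\approx\frac\tau r\sum_np_n\,e^{-(n-5/4)^2/2r^2},\tag{11}$$

where $\tau=1/(Wq)$ and $r^2=\tau^2+\sigma^2/\epsilon^2$.

| $E$ | 2 | 2.5 | 3 | 3.5 | 4 | 4.5 | 5 | 5.5 | 6 |
|---|---|---|---|---|---|---|---|---|---|
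| $-\Sigma$ | 0.066 | 0.083 | 0.097 | 0.107 | 0.109 | 0.104 | 0.091 | 0.072 | 0.048 |
| $\Delta\chi^2$ per MeV | 0.2 | 1.0 | 2.0 | 2.8 | 2.9 | 2.3 | 1.4 | 0.6 | 0.2 |

*Table 1: The leading-order estimate (11) at 120 kton years.*

The integral is 6.7. We expect corrections of relative size a few times $\epsilon$. The least favorable ratio, $\epsilon'=0.98\epsilon$, is treated by rebuilding Eq. (4) with the corresponding $\lambda$, which lowers the result by about 13%. We thus estimate $\Delta\chi^2\approx6$ at 120 kton years and $\Delta\chi^2\approx12$ at 240 kton years.

A positively weighted sum of the $Y$'s is linear in a large number of Poisson counts. The last figure therefore corresponds to a median significance of about $3.4\sigma$, provided that the filters are correctly placed. A filter fixed in advance at the wrong frequency loses power, but it still obeys Eq. (5).

### 4.2 Arbitrary Nonlinearity

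Table 2 evaluates Eq. (9). The minimum of $-y_2'(0)$ occurs at $\epsilon'=0.98\epsilon$. The modulus that defines $\Lambda$ is nearly linear across its small parameter box, so we evaluated it at the corners. We then rounded $R$ up by at least 1%, which covers the curvature. $S$ is rounded up, and $F$, $\Gamma$ and $J$ are rounded down.

| $E$ | $F/10^8$ | $y_2$ | $-y_2'(0)$ | $\Gamma$ | $\Lambda$ | $R$ | $S$ | $J$ |
|---|---|---|---|---|---|---|---|---|
| 2.50 | 2.20 | 0.0543 | 0.0596 | 0.113 | 8.8 | 4.1 | 0.347 | 1.5 |
| 2.75 | 2.81 | 0.0729 | 0.0806 | 0.152 | 10.6 | 5.4 | 0.233 | 5.1 |
| 3.00 | 3.29 | 0.0866 | 0.0961 | 0.181 | 11.9 | 6.4 | 0.171 | 11.1 |
| 3.25 | 3.61 | 0.0946 | 0.1051 | 0.198 | 13.2 | 7.6 | 0.148 | 15.7 |
| 3.50 | 3.78 | 0.0977 | 0.1084 | 0.204 | 15.4 | 9.4 | 0.150 | 15.7 |
| 3.75 | 3.81 | 0.0970 | 0.1074 | 0.203 | 18.1 | 11.8 | 0.169 | 12.5 |
| 4.00 | 3.71 | 0.0938 | 0.1034 | 0.195 | 20.9 | 14.3 | 0.198 | 8.8 |
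| 4.25 | 3.50 | 0.0889 | 0.0976 | 0.184 | 23.6 | 17.1 | 0.233 | 5.8 |
| 4.50 | 3.22 | 0.0831 | 0.0910 | 0.171 | 25.9 | 19.8 | 0.270 | 3.7 |
| 4.75 | 2.89 | 0.0771 | 0.0840 | 0.155 | 28.0 | 22.4 | 0.308 | 2.2 |
| 5.00 | 2.53 | 0.0710 | 0.0771 | 0.135 | 29.6 | 24.9 | 0.345 | 1.2 |

*Table 2: The lower bound (9) at 120 kton years.*

The trapezoidal rule and Simpson's rule both give $\int J\,dE=20.5$. Hence, for all class II fits,

$$\boxed{\ \Delta\chi^2>20\times\frac{\text{exposure}}{120\ \text{kton years}}\ }\tag{12}$$

The bound grows linearly with the exposure, so the unknown response and flux impose no ceiling.

For comparison we estimate the sensitivity of a single calibrated detector with the same flux. At leading order the atmospheric term is $A\rho D\cos(kL\pm\phi)$, where

$$\rho e^{i\phi}=c^2e^{is^2qL}+s^2e^{-ic^2qL},\qquad D=e^{-\sigma^2k^2L^2/2},$$

and $S\approx(1-A)\rho^2$. Averaging over the fast phase, and fitting one common $\xi$ for the free splitting, gives

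$$\Delta\chi^2\approx\min_\xi\frac{2A^2}{(1-A)L^2}\int FD^2\sin^2\!\left(\phi-\tfrac12kL\xi\right)dE\approx20$$

at 55 km, with the minimum at $\xi\approx0.85\%$. Ref. [4] quotes 18.

The small excess of Eq. (12) over 18 should therefore not be given much weight. Optimized layouts with a known response can also outperform a single detector [7]. The improvement lies in the assumptions: the sensitivity of a calibrated detector is retained against the worst choice of two free parameters in every bin.

### 4.3 Six Baselines

A continuous exposure is an idealization. Since $\chi_b^2$ is a continuous integral over $L$ and the class II shifts are bounded, sufficiently fine arrays approach Eq. (12). The following leading-order estimate, which is not part of the proof, suggests that few sites are needed.

For compact arrays and $\epsilon'=\epsilon$ one has $\Gamma\approx2\rho D\sin\phi$ and $R\approx L_2\rho D$. Eq. (9) then integrates to about 27.

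Now replace each array by three equal masses at offsets $0$ and $\pm d$, as in phase-stepping interferometry, and set $\alpha=kd$. The two quadratures of the oscillation are measured by

$$\frac{P_+-P_-}{2\sin\alpha}\qquad\text{and}\qquad\frac{2P_0-P_+-P_-}{2(1-\cos\alpha)} .$$

After averaging over the fast phase, both variances in Eq. (9) are multiplied by

$$\frac{3}{8\sin^2\alpha}+\frac{9}{8(1-\cos\alpha)^2}.$$

With $d=1.1$ km the integral becomes about 23, before the allowances for $g$, $\epsilon'$ and the near phase made in Table 2. This layout consists of nine identical 2.2 kton modules, three near 10 km and three pairs near 55 km.

## 5 Conclusions

Ref. [4] showed that a second detector removes the loss caused by particular nonlinear responses when the flux is known. We have replaced these examples by statements about whole classes of responses and fluxes. The inequality (5) is exact for every response and every spectrum. With a known resolution, the bound (12) shows that the energy scale and the flux can be left free in every bin while retaining the sensitivity of a calibrated detector.

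The price is more baselines, and several limitations remain.

* The response must be the same at all positions. In practice the relative energy scale must be controlled well below 1% [7], a requirement that favors a single movable detector.
* Our numbers assume a point source, vacuum oscillations, no backgrounds, a true normal hierarchy, fixed mixing angles and a ratio of splittings known to 2%. They are not forecasts for JUNO.
* The significances in Sec. 4.1 and the six-baseline figure are leading-order estimates.
* Eq. (12) bounds the Asimov statistic. Its fit has many nonlinear nuisance parameters, and we have not converted it into a confidence level.
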